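\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Loop classes and Vogel's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

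\begin{abstract}
The Moyal bracket deforms the differential of the odd Kontsevich graph complex. We prove that, in the resulting spectral sequence, the polygon with $4k-1$ vertices cancels an explicit trivalent class, and that this class is indecomposable in Vogel's algebra. This confirms a conjecture of Khoroshkin, Willwacher and \v Zivkovi\'c for all $k$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\GC_3$ be the odd Kontsevich graph complex, spanned by connected graphs whose vertices have valence at least three \cite{Ko}. Its top cohomology group $H^{-3}(\GC_3)$ is the space $\cA$ of connected trivalent graphs modulo the AS and IHX relations, familiar from the theory of finite type invariants. This space is a commutative algebra, {\em Vogel's algebra}, with the theta graph as its unit \cite{Vo,DKC}. Vogel's conjecture predicts that it is generated by one element in each of the loop orders $3,5,7,\ldots$.

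If vertices of any valence are allowed, one gets a larger complex $\fGC_3$ with one additional cohomology class for each $k\geq 1$, the {\em loop class} of the polygon $L_{4k-1}$. Let $u$ be a variable of degree $2$, and let $\theta_r$ be the graph with two vertices joined by $r$ edges. The differential $d=[\theta_1,\ ]$ has a deformation
$$
d_u:=[m_u,\ ],\qquad m_u:=\sum_{r\geq 0}\frac{u^{2r}}{(2r+1)!}\,\theta_{2r+1},
$$
which encodes the passage from the Poisson bracket to the Moyal bracket. It also describes the action of rotations on the odd dimensional little disks operads \cite{KW}. Khoroshkin, Willwacher and \v Zivkovi\'c \cite{KWZ} proved that only the theta graph survives in the spectral sequence of this deformation. Every loop class therefore cancels some class of $\GC_3$, called its {\em partner}.

For the even graph complex, with the differential $d+u\Delta$ of Merkulov and Willwacher \cite{MW}, the partners of the loop classes were determined in \cite{KWZ} (see also \cite{TZ} on the even spectral sequence). They are the elements $\sigma_3,\sigma_5,\ldots$, which are now known to generate the Grothendieck-Teichm\"uller Lie algebra freely \cite{Br,OAI,Wi2}. It is conjectured in \cite{KWZ} that the odd case is parallel: the partners should lie in $H^{-3}(\GC_3)$ and be variants of the conjectural generators of that algebra. The case of $L_3$ is immediate, and the partner of $L_7$ is computed in an appendix to \cite{KWZ}. We know of no further cases; the recent results on $\GC_3$ in \cite{BHP,NW} concern other classes.

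In this paper we compute all the partners. Let $w_{2n}$ be the wheel with $2n$ legs, and let
$$
\Omega:=\exp\sum_{n\geq 1}b_{2n}w_{2n},\qquad \sum_{n\geq 1}b_{2n}x^{2n}=\frac12\log\frac{\sinh(x/2)}{x/2},
$$
be the wheels element of \cite{BGRT}. Write $\langle a,b\rangle$ for the sum of all ways of gluing all legs of $a$ to all legs of $b$, and set
$$
\ga_k:=\langle\Omega,w_{2k}\rangle\in\cA .
$$
This is a combination of graphs with $4k$ vertices and loop order $2k+1$.

\subsection{Main Theorem}
{\em Let $k\geq 1$.

{\rm (i)} There is a homogeneous series $L^u=L_{4k-1}+u^2L^{(1)}+u^4L^{(2)}+\ldots$ of connected graphs with $4k-1$ vertices such that
$$
d_uL^u=u^{2k}\left(\Ga^{(0)}+u^2\Ga^{(1)}+\ldots\right),\qquad \Ga^{(r)}\in\GC_3 .
$$
For every such series $\Ga^{(0)}$ is trivalent, and its class in $\cA$ is
$$
[\Ga^{(0)}]=\pm\,4^k\binom{4k}{2k}\,\ga_k .
$$

{\rm (ii)} The class $\ga_k$ is non-zero. Moreover it is indecomposable, that is, not a linear combination of products of graphs of loop order at least $3$.

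In particular, the partner of $L_{4k-1}$ is $\ga_k$, and the partners $\ga_1,\ga_2,\ldots$ belong to a minimal set of generators of Vogel's algebra.}

\smallskip

We do not prove Vogel's conjecture. If it holds, then by (ii) the classes $\ga_k$ generate $\cA$.

\smallskip

The method comes from \cite{MW}. There a quantum equation supplies a $u$-dependent differential on graphs, cocycles are lifted order by order in $u$, and the lifts are evaluated on solutions of the equation. We do the same in the odd case, where the quantum master equation is replaced by the equation $S*S=R$ in a Clifford algebra. The essential point is to allow a {\em quadratic} curvature $R$. In Sect.\ 2 we add vertices for $R$ to the graph complex and show that $d_uL^u$ is cohomologous to a multiple of $\tr R^{2k}$; this is a graphical form of Cartan's transgression \cite{Ca}. In Sect.\ 3 we evaluate this relation on the Dirac family of Freed, Hopkins and Teleman \cite{FHT}, which is built from Kostant's cubic Dirac operator \cite{Kos}, and deduce the Main Theorem. The idea that the cubic Dirac operator produces the element $\Omega$ is due to Alekseev and Meinrenken \cite{AM}, and its diagrammatic form is due to Kricker \cite{Kr}.

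\subsection{Some notation}
All statements are defined over $\mathbb Q$, so we may work over $\K=\mathbb C$. The loop order of a graph is its first Betti number, and graph complexes are completed with respect to it. A {\em Jacobi diagram} is a uni-trivalent graph with a cyclic order at each trivalent vertex, taken modulo AS and IHX; see \cite{BN}. Its univalent vertices are called legs. A Lie algebra $\fg$ with a non-degenerate invariant symmetric form assigns a tensor to each Jacobi diagram. In particular a diagram $K$ with unordered legs gives an invariant polynomial $K_\fg$ on $\fg$, and
$$
(w_{2n})_\fg(x)=\tr(\ad_x^{2n}),\qquad \langle K,K'\rangle_\fg=K_\fg(\p/\p x)K'_\fg(x)\big|_{x=0}.
$$
Indices refer to an orthonormal basis, and repeated indices are summed. A sign $\pm$ in a formula that involves $k$ depends only on $k$ and on orientation conventions.

\bigskip

\section{\bf A two-coloured extension of the odd graph complex}

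\subsection{Graphs and Clifford algebras}
We consider connected graphs with ordered vertices and directed edges; multiple edges are allowed. A permutation of the vertices multiplies a graph by its sign, and the reversal of an edge multiplies it by $-1$. A graph with $n$ vertices and $l$ edges has degree $3(n-1)-2l$. These graphs span $\fGC_3$, and those with all valences at least three span $\GC_3$. The $n$-gon $L_n$ vanishes by symmetry unless $n\equiv 3\bmod 4$.

Let $V$ be a finite dimensional vector space with a non-degenerate symmetric form, and let $\wedge V$ be its exterior algebra, with odd generators $\xi^a$. We allow coefficients in an arbitrary supercommutative algebra. A graph $\Ga$ with $n$ vertices acts on $\wedge V$ by
$$
\Phi_\Ga(f_1,\ldots,f_n):=\pi\Big(\prod_{\text{edges }i\to j}\Delta_{ij}\ (f_1\ot\cdots\ot f_n)\Big),\qquad
\Delta_{ij}:=-\frac{\p}{\p\xi^a_{(i)}}\frac{\p}{\p\xi^a_{(j)}},
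$$
where $\pi$ is the product. For an odd element $S$ the expression $\Ga(S):=\Phi_\Ga(S,\ldots,S)$ respects the sign rules above. The single edge acts as a Poisson bracket $\{\ ,\ \}$, and
$$
f*g:=\pi\big(e^{\Delta_{12}}(f\ot g)\big)
$$
is the Clifford product, with $\xi^a*\xi^b+\xi^b*\xi^a=2\delta^{ab}$. Its supercommutator is $[f,g]=2\pi(\sinh\Delta_{12}\,(f\ot g))$.

A homogeneous series in $u$ whose graphs have a fixed number of vertices is determined by its value at $u=1$. We therefore set $u=1$ and write $m_*$ and $d_*$ for $m_u$ and $d_u$. Then $m_*(S)=S*S$, and our normalization of the differential is
\begin{equation}\label{dstar}
(d_*\Ga)(S)=[S,\Ga(S)]-\sum_{i=1}^n(-1)^{i-1}\Phi_\Ga(S,\ldots,\underbrace{S*S}_{i},\ldots,S),
\end{equation}
where the right hand side is expanded into graphs by the Leibniz rule. Thus $d_*=d+d_2+d_4+\ldots$, where $d_{2r}$ adds one vertex and $2r+1$ edges, and raises the loop order by $2r$. All these operators preserve $\GC_3$.

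We shall use the following two results. The second is needed only for Corollary \ref{cor}.

\begin{theorem}\label{known}
{\rm (i) \cite[Proposition 3.4]{Wi1}} The polygons $L_{4k-1}$, $k\geq1$, form a basis of $H(\fGC_3/\GC_3,d)$.

{\rm (ii) \cite{KWZ}} Every $d_*$-cocycle in $\fGC_3$ with more than two vertices is $d_*$-exact.
\end{theorem}

\subsection{Lifting the loop classes}
Let $Z\in\fGC_3$ be a series of graphs with $n$ vertices such that $d_*Z\in\GC_3$. Denote by $a(Z)$ the coefficient of $L_n$ in $Z$, which is understood to be zero if $n\not\equiv3\bmod4$. Denote by $T(Z)\in H^{-3}(\GC_3)$ the class of the trivalent part of $d_*Z$.

\begin{proposition}\label{lift}
{\rm (i)} There is a series $L^*=L_{4k-1}+L^{(1)}+L^{(2)}+\ldots$ with $d_*L^*\in\GC_3$, where $L^{(r)}$ has $4k-1$ vertices and loop order $2r+1$.

{\rm (ii)} If $a(Z)=0$ then $T(Z)=0$. Hence $T(Z)=a(Z)\,T(L^*)$ for $n=4k-1$.
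\end{proposition}

\begin{proof}
We work in $\fGC_3/\GC_3$, whose $d$-cohomology is concentrated in loop order one.

(i) Suppose that $d_*(L_{4k-1}+\ldots+L^{(r-1)})$ has no terms of loop order less than $2r+1$, for some $r\geq1$. Its term of loop order $2r+1$ is $d$-closed, so it equals $-dL^{(r)}$ for some $L^{(r)}$. This continues the induction.

(ii) Contracting an edge of $L_{4k-1}$ gives $L_{4k-2}=0$, and the operators $d_{2r}$ with $r\geq1$ produce no graphs of loop order one. So $a$ vanishes on the images of $d$ and $d_*$. The term of lowest loop order in $Z$ is $d$-closed and contains no polygon, so it equals $dY$ for some $Y$. We replace $Z$ by $Z-d_*Y$ and repeat. In the limit we obtain $Z=Z'+d_*Z''$ in $\fGC_3$, with $Z'\in\GC_3$.

The graphs in $Z'$ have at least $3n/2$ edges. For $r\geq1$ the graphs in $d_{2r}Z'$ then have more than $3(n+1)/2$ edges, and are not trivalent. So the trivalent part of $d_*Z=d_*Z'$ is a homogeneous component of $dZ'$, and its class is zero.
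\end{proof}

A graph in $\GC_3$ with $4k$ vertices has loop order at least $2k+1$, with equality exactly when it is trivalent. Restoring $u$ in $L^*$ therefore gives a series $L^u$ as in the Main Theorem, and $[\Ga^{(0)}]=T(L^*)$ for every such series. It remains to compute $T(Z)$ for one convenient $Z$.

\subsection{Graphs with curvature vertices}
Let $\sC$ be spanned by connected graphs with directed edges and with black and white vertices. The edges and the black vertices obey the sign rules above, and the white vertices are unordered. A graph with a white vertex of valence greater than two is set to zero. Thus $\fGC_3\subset\sC$ is the part without white vertices.

A graph $X\in\sC$ has a value $X(S,R)\in\wedge V$ for every odd $S$ and every even $R$ {\em of degree at most two in $\xi$}: one puts $S$ at the black vertices and $R$ at the white ones. These values separate the elements of $\sC$. Indeed, given a non-zero graph $X$, take a space $V$ with one null basis vector for each half-edge, the two halves of an edge being dual to each other. Let $M_v$ be the product of the variables at a vertex $v$. Put $S=\sum_{v\ \rm black}t_vM_v$ and $R=\sum_{v\ \rm white}t_vM_v$, with parameters $t_v$ of suitable parities. The coefficient of $\prod_vt_v$ in $Y(S,R)|_{\xi=0}$ is then $\pm|\mathrm{Aut}\,X|$ for $Y=X$, and is zero for every graph $Y$ not isomorphic to $X$.

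We define three operators on $\sC$.
\begin{itemize}
\item The operator $d_*$ is given by (\ref{dstar}), with the sum running over the black vertices.
\item The operator $\iota$ is the sum over $i$ of $(-1)^{i-1}$ times the recolouring of the $i$-th black vertex white.
\item The operator $h$ is the sum of all ways of recolouring a white vertex black and placing it first.
\end{itemize}
On a fixed underlying graph, $\iota$ and $h$ are the Koszul differential and its homotopy. So
\begin{equation}\label{koszul}
\iota h+h\iota=\nu,
\end{equation}
where $\nu$ multiplies a graph by the number of its vertices of valence at most two.

\begin{lemma}
The operator $D:=d_*+\iota$ squares to zero. Equivalently, $d_*^2=\iota^2=d_*\iota+\iota d_*=0$.
\end{lemma}

\begin{proof}
On polynomial functions of the coefficients of $S$ and $R$, consider the odd derivation $Q$ given by
$$
QS=R-S*S,\qquad QR=0.
$$
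By definition,
\begin{equation}\label{D}
(DX)(S,R)=(Q+\ad_S)\,X(S,R).
\end{equation}
We have $(Q+\ad_S)^2=Q^2+\ad_{QS+S*S}=Q^2+\ad_R$. The even derivation $Q^2$ satisfies $Q^2S=-[R,S]$ and $Q^2R=0=-[R,R]$. Since $R$ has degree at most two, $\ad_R=2\{R,\ \}$ is an infinitesimal affine isometry, and so it acts as a derivation on every operation $\Phi_\Ga$. Hence $Q^2X(S,R)=-[R,X(S,R)]$, and $D^2=0$. The three identities are the components of this one with respect to the number of white vertices.
\end{proof}

\subsection{Transgression}
Let $W\in\sC$ be the polygon with $2k$ white vertices. No further edge can be attached to it, so $d_*W=\iota W=0$.

\begin{proposition}\label{trans}
There is an element $X=X_0+\ldots+X_{2k-1}$ of $\sC$, where $X_p$ has $p$ white and $4k-1-2p$ black vertices, such that
$$
DX=W+d_*X_0,\qquad d_*X_0\in\GC_3,\qquad a(X_0)=\pm\,4^k\binom{4k}{2k}^{-1}.
$$
\end{proposition}

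\begin{proof}
{\em 1st step}. By (\ref{koszul}), an $\iota$-closed element $Y$ with at least one white vertex equals $\iota(h\nu^{-1}Y)$. We use this to solve, by descending induction, the equations
$$
\iota X_{2k-1}=W,\qquad \iota X_{p-1}=-d_*X_p\quad(1\leq p\leq 2k-1).
$$
The induction goes through because $\iota d_*X_p=-d_*\iota X_p$ equals $-d_*W$ or $d_*^2X_{p+1}$, and both vanish. Adding up the equations gives $DX=W+d_*X_0$.

The same calculation for $p=0$ gives $\iota d_*X_0=0$. Also $hd_*X_0=0$, as there are no white vertices. Hence $\nu d_*X_0=0$, which means that $d_*X_0\in\GC_3$.

{\em 2nd step}. To find $a(X_0)$, take $S$ and $R$ homogeneous quadratic in $\xi$, and evaluate (\ref{D}) at $\xi=0$. In this case $S*S=\{S,S\}$ is again homogeneous quadratic. The term $\ad_S$ drops out, and only polygons contribute.

For a quadratic element $P$, let $\hat P\in\so(V)$ be the operator $\{P,\ \}$ on $V$. The value of a polygon on $P_1,\ldots,P_n$ is, up to sign, $\tr(\hat P_1\cdots\hat P_n)$. Put $A=2\hat S$ and $F=2\hat R$. Then $x:=X(S,R)|_{\xi=0}$ is an invariant polynomial in $A$ and $F$, and
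$$
QA=F-A^2,\qquad QF=0,\qquad Qx=\pm\,4^{-k}\tr F^{2k}.
$$
The odd derivation $A\mapsto[A,A]$, $F\mapsto[A,F]$ vanishes on invariants. Adding it to $Q$ gives the usual differential of the Weil algebra of $\so(V)$ in the variables $(-A,-F)$. In that algebra all invariant primitives of $\tr F^{2k}$ have the same value at $F=0$, namely the transgression \cite{Ca,CS}
$$
\pm\,2k\int_0^1(t^2-t)^{2k-1}dt\ \tr A^{4k-1}=\pm\binom{4k-1}{2k}^{-1}\tr A^{4k-1}.
$$
On the other hand $x|_{F=0}=\pm\,a(X_0)\,2^{1-4k}\tr A^{4k-1}$, and this trace is non-zero when $\dim V$ is large. So $a(X_0)=\pm\,2^{2k-1}\binom{4k-1}{2k}^{-1}$, which is the stated value.
\end{proof}

\bigskip

\section{\bf Dirac operators and trivalent graphs}

\subsection{The Dirac family}
Let $\cW$ be spanned by Jacobi diagrams, not necessarily connected, with legs labelled $\la$ or $\xi$. The $\la$-legs are even and the $\xi$-legs are odd. A Lie algebra $\fg$ with a non-degenerate invariant form and structure constants $f_{abc}$ maps $\cW$ to
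$$
\cW_\fg:=\big(\K[\la_a]\ot\wedge[\xi^a]\big)^\fg,
$$
and we use index notation for both spaces. Graphs act on $\cW$ by the formulae of Sect.\ 2. Here $\pi$ is the disjoint union, and $\Delta_{ij}$ glues a $\xi$-leg of the $i$-th factor to a $\xi$-leg of the $j$-th factor in all possible ways.

Consider the odd elements
$$
\Theta:=\frac1{12}f_{abc}\,\xi^a\xi^b\xi^c,\qquad \ell:=\la_a\xi^a,\qquad S:=\Theta+\ell .
$$
The element $S$ is the Dirac family of the trivial representation. For a trivalent graph $\Ga$, the value $\Ga(2\Theta)$ is $\Ga$ itself, viewed as a Jacobi diagram. This is the standard identification $H^{-3}(\GC_3)\simeq\cA$.

The IHX relation says that $\{\Theta,\Theta\}=0$. Therefore
$$
R:=S*S=\frac12f_{abc}\,\la_a\xi^b\xi^c+(\text{diagrams without $\xi$-legs})
$$
has degree two in $\xi$, and the elements of $\sC$ can be evaluated on the pair $(S,R)$. All sums are finite, since $S$ has at most three $\xi$-legs.

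We evaluate the equation $DX=W+d_*X_0$ of Proposition \ref{trans}. On the left, the insertions of $R$ and of $S*S$ cancel, which leaves $[S,X(S,R)]$. On the right, $W(S,R)=\pm w_{2k}$, with legs labelled $\la$. Every vertex of $d_*X_0$ has valence at least three, so $\ell$ does not contribute to its value, and only its trivalent graphs survive. We obtain the identity
\begin{equation}\label{key}
[S,X(S,R)]=\pm\,w_{2k}+2^{-4k}\,T(X_0)\qquad\text{in }\cW .
\end{equation}

\subsection{A functional which kills commutators with $S$}
Let $\cA(\emptyset)\subset\cW$ be the span of the diagrams without legs. It contains $\cA$ as its connected part.

\begin{proposition}\label{eps}
There is a linear map $\varepsilon:\cW\to\cA(\emptyset)$ such that $\varepsilon([S,Y])=0$ for all $Y\in\cW$, and $\varepsilon(P)=\langle\Omega,P\rangle$ for all $P$ without $\xi$-legs.
\end{proposition}

\begin{proof}
{\em 1st step: the construction}. Put $\p:=[S,\ ]$. The operator $\p^2=2\{R,\ \}$ attaches a $\la$-leg next to each $\xi$-leg in turn. By IHX this sum is, up to sign, the sum of the attachments next to the $\la$-legs, and these vanish by AS. So $\p^2=0$.

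Write $\p=\p_0+\p_1$, where
$$
\p_0=[\ell,\ ]=2\la_a\frac{\p}{\p\xi^a},\qquad \p_1=[\Theta,\ ].
$$
The operator $\p_1$ glues a tripod to one or to three $\xi$-legs. Let $\ev:\cW\to\cA(\emptyset)$ be the projection which kills the diagrams with legs. Define $\eta:=\frac1{2N}\xi^a\frac{\p}{\p\la_a}$ on diagrams with $N>0$ legs, and $\eta:=0$ on $\cA(\emptyset)$. Then $\p_0\eta+\eta\p_0=1-\ev$.

The operator $\p_1\eta$ lowers the number of $\la$-legs, so $1+\p_1\eta$ is invertible. We set
$$
\varepsilon:=\ev\circ(1+\p_1\eta)^{-1}.
$$
We have $\varepsilon=\ev-\varepsilon\p_1\eta$, $\ \ev\p_0=\p_1\ev=0$ and $\p_1\p_0=-\p\p_1$. Therefore
$$
\varepsilon\p=\varepsilon\p_1(1-\eta\p_0)=\varepsilon\p_1\p_0\eta=-\varepsilon\p\,\p_1\eta .
$$
Thus $\varepsilon\p(1+\p_1\eta)=0$, and so $\varepsilon\p=0$. The same formulae define a map $\varepsilon_\fg:\cW_\fg\to\K$ with $\varepsilon_\fg\p=0$ and $\varepsilon_\fg(1)=1$.

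{\em 2nd step: $\varepsilon$ is the pairing with a series of wheels}. If $P$ has $n$ legs, all labelled $\la$, then $\varepsilon(P)=\ev(-\p_1\eta)^nP$. A term in this expression is specified by the order in which the legs of $P$ are relabelled, and by the pattern in which the $n$ tripods are glued. Its coefficient depends only on the pattern. Summing over the orders, we get
$$
\varepsilon(P)=\langle K_n,P\rangle,
$$
where $K_n$ is a combination of Jacobi diagrams with $n$ unordered legs and $n$ trivalent vertices, independent of $P$. For the same reason, the series $K:=\sum_nK_n$ satisfies $\varepsilon_\fg(P)=K_\fg(\p/\p\la)P|_{\la=0}$ for every invariant polynomial $P$ on $\fg$.

Each leg of $P$ is glued to a tripod, and each tripod is glued to $P$ or to an earlier tripod. So every component of a diagram in $K_n$ has $v\geq1$ trivalent vertices and $l\geq1$ legs. Its loop order is $1+(v-l)/2$.

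A diagram in which two legs meet at a trivalent vertex vanishes by AS. This excludes trees, so $v\geq l$ in each component. Since both totals equal $n$, every component has $v=l$ and loop order one. By AS again, it is a wheel with an even number of legs. Hence $K$ is a power series in $w_2,w_4,\ldots$.

{\em 3rd step: $K=\Omega$}. Take $\fg=\so(3)^{\oplus r}$, with $f_{123}=1$ in each summand. Then $S=\sum_i(\Theta_i+\ell_i)$, where $\Theta_i=\frac12\xi_i^1\xi_i^2\xi_i^3$. We have $\Theta_i*\Theta_i=-\frac14$ and $\ell_i*\ell_i=|\la_i|^2$, and different summands supercommute. So
$$
[S,\ell_i-\Theta_i]=[\ell_i,\ell_i]-[\Theta_i,\Theta_i]=2\Big(|\la_i|^2+\frac14\Big).
$$
The invariant polynomials on $\fg$ are the polynomials $P(|\la_1|^2,\ldots,|\la_r|^2)$, and $\p$ is linear over them. It follows that
$$
\varepsilon_\fg(P)=P(-\tfrac14,\ldots,-\tfrac14).
$$

On the other hand,
$$
(w_{2n})_\fg=2(-1)^n\sum_{i=1}^r|x_i|^{2n},\qquad \Omega_\fg=\prod_{i=1}^r\frac{\sin(|x_i|/2)}{|x_i|/2}.
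$$
In three variables the $n$-th power of the Laplacian sends $|\la|^{2n}$ to $(2n+1)!$. So $\Omega_\fg(\p/\p\la)P|_{\la=0}$ also equals $P(-\frac14,\ldots,-\frac14)$. The pairing is non-degenerate on invariant polynomials, hence $K_\fg=\Omega_\fg$. The polynomials $(w_2)_\fg,\ldots,(w_{2r})_\fg$ are multiples of the first $r$ power sums of the $|x_i|^2$, so they are algebraically independent. As $r$ is arbitrary, $K=\Omega$.
\end{proof}

Applying $\varepsilon$ to (\ref{key}) gives $T(X_0)=\pm\,2^{4k}\ga_k$. By Propositions \ref{lift} and \ref{trans},
$$
T(L^*)=\frac{T(X_0)}{a(X_0)}=\pm\,4^k\binom{4k}{2k}\,\ga_k .
$$
This proves part (i) of the Main Theorem.

\subsection{Indecomposability}
We recall the product on $\cA$ \cite{Vo,DKC}. For a connected trivalent graph $\Ga$, let $\Ga^\circ$ be the diagram with three legs obtained by deleting a vertex and antisymmetrizing. The product $\Ga\cdot\Ga'$ is obtained by putting $\Ga^\circ$ in place of a vertex of $\Ga'$. The signs are chosen so that the theta graph $\theta$ is the unit.

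Let $\langle\Ga\rangle_N$ be the value of $\Ga$ for $\gl_N$ with the trace form. It is a polynomial in $N$, and $\langle\theta\rangle_N=\pm2N(N^2-1)$. The next lemma belongs to the theory of characters of $\cA$ developed in \cite{Vo}; we include a direct proof.

\begin{lemma}\label{dec}
If $\Ga$ and $\Ga'$ have loop order at least $3$, then $\langle\Ga\cdot\Ga'\rangle_N$ is divisible by $N^3$.
\end{lemma}

\begin{proof}
For the Lie superalgebra $\gl(p|q)$, a diagram with three legs gives a combination of products of supertraces of its three arguments. The coefficients are polynomials in $N=p-q$. The only antisymmetric expression of this kind is $\operatorname{str}(x[y,z])$, the tensor of a single vertex. So $\Ga^\circ$ acts as $\chi_\Ga(N)$ times a vertex, for some polynomial $\chi_\Ga$, and
$$
\langle\Ga\cdot\Ga'\rangle_N=\chi_\Ga(N)\,\chi_{\Ga'}(N)\,\langle\theta\rangle_N .
$$

It is enough to show that $\chi_\Ga(0)=0$. In $\gl(1|1)$, multiply the identity matrix and $E_{12}$ by $s\neq0$, and keep $E_{11}-E_{22}$ and $E_{21}$ fixed. This is an automorphism which multiplies the supertrace form by $s$. If $\Ga^\circ$ has $v$ trivalent vertices, then it has $(3v-3)/2$ inner edges, so its tensor is multiplied by $s^{(3-v)/2}$. The tensor of a single vertex is non-zero and is multiplied by $s$. Since $v>1$, we get $\chi_\Ga(0)=0$.
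\end{proof}

For a reductive Lie algebra $\fg$, Kirillov's character formula for the trivial representation \cite{Ki} says that $\Omega_\fg$ is the Fourier transform of the normalized invariant measure on the coadjoint orbit of $\rho$, the half-sum of the positive roots. Equivalently, $\Omega_\fg(\p/\p\la)P|_{\la=0}=P(\rho)$ for every invariant polynomial $P$. Hence
\begin{equation}\label{roots}
(\ga_k)_\fg=\sum_{\text{roots }\alpha}(\alpha,\rho)^{2k}.
\end{equation}
In particular $\langle\ga_k\rangle_N=\sum_{a,b=1}^N(a-b)^{2k}$. This is the coefficient of $x^{2k}/(2k)!$ in
$$
\frac{\sinh^2(Nx/2)}{\sinh^2(x/2)}=N^2\,\frac{(x/2)^2}{\sinh^2(x/2)}+O(N^4)
=N^2\sum_{n\geq0}(1-2n)B_{2n}\frac{x^{2n}}{(2n)!}+O(N^4).
$$
The Bernoulli number $B_{2k}$ is non-zero, so $\langle\ga_k\rangle_N$ is not divisible by $N^3$. By Lemma \ref{dec}, the class $\ga_k$ is non-zero and indecomposable. This proves part (ii).

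Finally, consider the spectral sequence of $(\fGC_3,d_*)$ for the filtration by loop order. By part (i), $L_{4k-1}$ survives until the differential which raises the loop order by $2k$, and this differential sends it to a non-zero multiple of $\ga_k$. An earlier differential hitting $\ga_k$ would start from a class with $4k-1$ vertices and loop order between $2$ and $2k$. There is no such class, by Theorem \ref{known}(i), because $\GC_3$ contains no such graph. So $\ga_k$ is the partner of $L_{4k-1}$, and the Main Theorem is proved.

\subsection{Which trivalent classes can be quantized}
In the even graph complex, every class of degree zero extends to a cocycle for $d+u\Delta$ \cite{MW}. The Main Theorem determines the trivalent classes of the odd complex which have the corresponding property.

\begin{corollary}\label{cor}
A non-zero class $y\in\cA$ of loop order $g\geq3$ is represented by the constant term of a cocycle in $(\G C_3[[u]],d_u)$ if and only if $g=2k+1$ is odd and $y$ is a multiple of $\ga_k$.
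\end{corollary}

\begin{proof}
The series $u^{-2k}d_uL^u$ is a cocycle whose constant term represents a non-zero multiple of $\ga_k$. Conversely, suppose that $y$ extends to a cocycle. We may take this cocycle homogeneous, with $2g-2$ vertices, and set $u=1$. By Theorem \ref{known}(ii) it equals $d_*Z$ for some $Z\in\fGC_3$ with $2g-3$ vertices, so that $y=T(Z)$. By Proposition \ref{lift} we have $a(Z)\neq0$. Thus $2g-3=4k-1$ for some $k$, and $y=a(Z)\,T(L^*)$ is a multiple of $\ga_k$.
\end{proof}

\subsection{Remark}
The first two partners are
$$
\ga_1=\frac1{48}\langle w_2,w_2\rangle,\qquad
\ga_2=\frac1{4608}\langle w_2^2,w_4\rangle-\frac1{5760}\langle w_4,w_4\rangle .
$$
By IHX, $\ga_1$ is $\frac1{12}$ times the tetrahedron, so the Main Theorem says that $T(L^*)$ is $\pm2$ times the tetrahedron when $k=1$. This agrees with a direct calculation from (\ref{dstar}): the only trivalent term of $d_*L^*$ joins a new vertex to the three vertices of the triangle, and its coefficient is $\pm\frac{2}{3!}\cdot3!$.

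For general $k$, formula (\ref{roots}) gives the value of the partner on every reductive Lie algebra. Already for $\gl_2$ this value is non-zero; it equals $2$ for all $k$.

\end{document}
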